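# Exact powers of 2 in closed lattice walks

Claude

*Autonomous unpublished manuscript*

## 1. Results

Let $W_d(n)$ be the number of closed $2n$-step walks from the origin of $\mathbb Z^d$. Write $\nu=\nu_2$ and $w_d(n)=\nu(W_d(n))$, and let $s(n)$ be the binary digit sum of $n$. Then $W_d(n)=\binom{2n}{n}P_n(d)$, where
$$f(x)=\sum_{n\ge0}\frac{x^n}{n!^2},\qquad f(x)^d=\sum_{n\ge0}P_n(d)\frac{x^n}{n!^2}.$$
The number $P_n(d)$ counts abelian squares, and $P_n(4)$ is the $n$-th Domb number.

**Previous results.** Delaygue's theorem [4] shows that, for a prime $p\mid d$, the valuation $\nu_p(P_n(d))$ is at least the number of nonzero base-$p$ digits of $n$. For $p=2$, the best result I know is due to Beluhov [1]. With $v=\nu(d)$ and $n\ge1$, it says:

- $w_d(n)=s(n)$ if $v=0$, and $w_d(n)=2s(n)$ if $v=1$.
- $w_d(n)\ge 3s(n)+v-2$ if $v\ge2$. Equality holds exactly when the binary expansion of $n$ avoids $11$ (for $v=2$) or avoids $01$ (for $v\ge3$).

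As shown in [1], the case $d=4$ also follows from an identity of Chan and Zudilin [3]. For $4\mid d$, these equality cases have density zero. For $v\ge3$, only $O(\log^2x)$ of them lie below $x$.

**New results.** We strengthen the bound for every $d$ divisible by 4, and determine all equality cases of the stronger bound. For each position $b\ge0$ at which $n$ has a binary digit 1, put
$$m_b=\lfloor n/2^{b+1}\rfloor,\qquad \rho_b=\begin{cases}4m_b&b=0,\\20m_b&b\ge1.\end{cases}$$
Sums over $b$ range over these positions.

**Theorem 1.** *Let $v=\nu(d)\ge2$ and $n\ge1$. Then*
$$w_d(n)\ \ge\ s(n)+\sum_b\min\{\nu(d-\rho_b),\,v+2\}.\tag{1}$$

*(a) If $d\not\equiv12\pmod{16}$, equality holds if and only if $\nu(d-\rho_b)\le v+2$ for every $b$. In that case $w_d(n)=s(n)+\sum_b\nu(d-\rho_b)$.*

*(b) If $d\equiv12\pmod{32}$, equality holds if and only if $n\not\equiv7\pmod 8$.*

*(c) If $d\equiv28\pmod{32}$, equality holds if and only if no maximal run of 1s followed by a 0 has length divisible by 3, and the number of trailing 1s of $n$ is not one of $5,8,11,\dots$.*

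**Corollary 2.** *(i) Let $v\ge2$. Let $g_1,\dots,g_{s(n)-1}$ be the differences between the positions of consecutive 1s of $n$, and let $R$ be the number of $i$ with $g_i=v-1$. Then*
$$w_d(n)\ge s(n)+v+\sum_i\min(v,g_i+1)+R,$$
*with equality whenever $R=0$.*

*(ii) If $d\equiv12\pmod{32}$ and $n\not\equiv7\pmod8$, then*
$$w_d(n)=3s(n)+\#_{11}(n)+\#_{111}(n),$$
*where $\#$ counts possibly overlapping occurrences in the binary expansion.*

*Proof.* The top digit contributes $v$ to the sum in (1). A digit at distance $g$ below the next 1 has $\nu(\rho_b)=g+1$. It contributes $\min(v,g+1)$ if $g\ne v-1$, and at least $v+1$ otherwise. If $R=0$, the relevant equality condition holds. In (ii), a digit contributes 2, 3 or 4 according as $m_b$ is even, $1\bmod4$ or $3\bmod4$. ∎

Part (i) contains Beluhov's results for $v\ge2$, including their equality cases. For each $v\ge3$ it gives the exact valuation for a number of $n<x$ that grows like a power of $x$. Part (ii) gives the exact valuation on a set of density $7/8$. Of the 50 values of $w_4(n)$ tabulated in [1], the theorem there determines 20, and Theorem 1 determines 41.

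We do not determine $w_d(n)$ when (1) is strict. There it can depend on arbitrarily many digits of $d$. For example, $P_3(d)=d(6d^2-9d+4)$ has an irrational 2-adic root congruent to 4 modulo 64.

We also obtain the leading $p$-adic term for odd primes. Define $\kappa(j)$ by $\log f=\sum_{j\ge1}\kappa(j)x^j/j!^2$.

**Theorem 3.** *Let $p$ be an odd prime and $v=\nu_p(d)\ge1$. Write $n=\sum_{i=1}^rn_ip^{b_i}$ with $0<n_i<p$ and $b_1<\dots<b_r$. Put $g_i=b_{i+1}-b_i$ and $\Lambda=v+\sum_{i<r}\min(v,g_i)$. Then*
$$P_n(d)\equiv d\,\kappa(n_r)\prod_{i<r}\Big(d\,\kappa(n_i)+p^{g_i}\frac{n_{i+1}}{n_i}P_{n_i}(-2)\Big)\pmod{p^{\Lambda+1}}.$$

Thus $\nu_p(P_n(d))\ge\Lambda$, and the congruence decides when equality holds. Delaygue's bound is $r$, while $\Lambda\ge r+v-1$.

**Method.** We prove an identity $f(2x)=e^{\alpha(x)}f(x^2e^{\beta(x)})$ in which the coefficients of $\alpha$ and $\beta$ decay rapidly in $\mathbb Z_2$. Its $d$-th power gives a recurrence for $P_n(d)$ in which few terms survive modulo 2 after normalisation. The idea comes from Dwork's Frobenius structure for the Bessel equation [6] and his special liftings of Frobenius [5]. Digit-removing recurrences also underlie [1] and [4]. No theorem from these papers is needed below.

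## 2. A Frobenius identity

For a power series $F=\sum F_ix^i$ over $\mathbb Q_2$, put
$$\omega(F)=\inf_i\big(\nu(F_i)-i/3\big).$$
Then $\omega(FG)\ge\omega(F)+\omega(G)$, and lower bounds on $\omega$ are preserved by sums and coefficientwise limits. We often use $\nu(k!)\le k-1$ for $k\ge1$. In particular, if $F(0)=0$ and $\omega(F)\ge1$, then $e^F-1$ and $\log(1+F)$ have $\omega\ge1$.

**Lemma 4.** *There is $h\in\mathbb Z_2[[z]]$, with coefficients tending to zero, such that*
$$h(0)=1,\quad h(z)=(2z+1)^2h(z+1),\quad\omega(h-1)\ge1,\quad h'(0)\equiv 12/5\pmod{2^9}.$$

*Proof.* The polynomial $(z+1)^{2j+1}-z^{2j+1}$ is invariant under $z\mapsto-1-z$. It is therefore an integer polynomial in $z^2+z$, of degree $j$ and with odd leading coefficient $2j+1$. Hence, for each $k\ge1$, there is an odd polynomial $G_k\in\mathbb Z_2[z]$ of degree $2k+1$ with
$$G_k(z+1)-G_k(z)=(z^2+z)^k.$$

Put $H=\sum_{k\ge1}(-4)^kG_k/k$. Its coefficients lie in $4\mathbb Z_2$ and tend to zero. Also
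$$H(z+1)-H(z)=-\log\big(1+4(z^2+z)\big),$$
$$\omega(H)\ge\min_{k\ge1}\Big(2k-\nu(k)-\frac{2k+1}3\Big)=1.$$
Take $h=e^H$.

The number $G_k'(0)$ is obtained by replacing each $z^j$ in $(z^2+z)^k$ by the $j$-th Bernoulli number. For $k=1,2,3,4$ this gives $-\frac13,\frac2{15},-\frac8{105},\frac8{105}$. The terms of $H$ with $k\ge5$ are divisible by $2^{10}$. So $h'(0)\equiv\frac43+\frac{16}{15}=\frac{12}5\pmod{2^9}$. ∎

Let $D=x\,\frac{d}{dx}$ and $\mathcal R=\mathbb Z_2[[x]]$.

**Proposition 5.** *There are $\alpha\in x\mathcal R$ and $\beta\in4\mathcal R$ with*
$$f(2x)=e^\alpha f(x^2e^\beta).\tag2$$
*The series $\eta=D\alpha$, $S=e^{-2\alpha}$ and $M=e^{\beta-4\alpha}$ satisfy*
$$D\beta=2(S-1),\qquad D\eta+\eta^2+4x^2M=2x.\tag3$$
*Moreover $\varepsilon:=e^{\beta_0}\equiv37\pmod{128}$, and for $i\ge5$,*
$$\nu(\alpha_i)\ge1+\tfrac i3,\qquad\nu(\beta_i)\ge\tfrac43+\tfrac i3,\qquad\nu(S_i)\ge2+\tfrac i3.\tag4$$

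*Proof.* Take a free $\mathcal R$-module with basis $\psi,\psi'$. Extend $D$ to it by the Leibniz rule and
$$D\psi=2\psi',\qquad D\psi'=2x^2\psi.$$
The operator $\theta=D/2$ preserves the $\mathbb Z_2[[x^2]]$-span of the basis. For $g$ in this span, $\theta(x^2g)=x^2(\theta+1)g$ and $D(xg)=x(2\theta+1)g$. By induction,
$$\theta^k\psi=p_k\psi+q_k\psi',\qquad p_k,q_k\in\mathbb Z[x],\quad \deg p_k\le k,\quad\deg q_k\le k-1.$$
Both $p_k$ and $q_k$ vanish at 0 when $k\ge2$.

*Step 1: a solution of the equation for $f(2x)$.* The series
$$\varphi=h(\theta)\psi+2x\,h(\theta+1)\psi$$
converges 2-adically. By Lemma 4,
$$D^2\varphi=4x^2h(\theta+1)\psi+2x\,h(\theta)\psi=2x\varphi.$$
Write $\varphi=A\psi+B\psi'$. Both $h(z)-1$ and $h(z+1)-1$ have $\omega\ge1$, so
$$\omega(A-1-2x)\ge1,\quad\omega(B)\ge\tfrac43,\quad A(0)=1,\quad B(0)=h'(0).$$

*Step 2: the choice of $\beta$.* If $\omega(\beta)\ge4/3$, then $\beta\in4\mathcal R$, and we may define
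$$\Psi_r=\sum_{k\ge0}\frac{\beta^k}{k!}\theta^{k+r}\psi,\qquad\Psi_0=U(\beta)\psi+V(\beta)\psi'.$$
The degree bounds give $\omega(U(\beta)-1)\ge1$ and $\omega(V(\beta))\ge4/3$. Hence the map
$$\beta\longmapsto\beta-V(\beta)+(B/A)U(\beta)$$
preserves the closed set $\{\omega\ge4/3\}$.

This map depends on $\beta$ only through the terms $\beta^k/k!$ with $k\ge2$. If $\beta\equiv\tilde\beta\pmod{2^j}$ in $4\mathcal R$, these terms agree modulo $2^{j+1}$. So the map is a 2-adic contraction. Let $\beta$ be its fixed point.

Then $\varphi=(A/U)\Psi_0$, and $A/U=(1+2x)(1+G)$ with $G(0)=0$ and $\omega(G)\ge1$. Put $\alpha=\log(A/U)$. The bounds (4) follow, using $\omega((1+G)^{-2}-1)\ge2$ for $S$.

Setting $x=0$ gives $\beta_0=h'(0)\equiv28\pmod{128}$. Hence $\varepsilon\equiv\exp(28)\equiv37\pmod{128}$.

*Step 3: the identities.* Map the module $\mathcal R$-linearly to $\mathbb Q_2[[x]]$ by $\psi\mapsto f(x^2)$ and $\psi'\mapsto\frac12D(f(x^2))$. This map commutes with $D$ and is coefficientwise continuous. It sends $\Psi_0$ to $f(x^2e^\beta)$. It sends $\varphi$ to the unique solution of $D^2F=2xF$ with $F(0)=1$, which is $f(2x)$. This proves (2).

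In the module, put $J=2+D\beta$. Then $D\Psi_r=J\Psi_{r+1}$ and $\Psi_2=x^2e^\beta\Psi_0$. The elements $\Psi_0,\Psi_1$ form a basis, since they reduce to $\psi,\psi'$ modulo 2. Comparing coefficients in $D^2(e^\alpha\Psi_0)=2xe^\alpha\Psi_0$ gives
$$D(e^{2\alpha}J)=0,\qquad D\eta+\eta^2+J^2x^2e^\beta=2x.$$
So $J=2S$, and (3) follows. ∎

## 3. Coefficient estimates

We have $\eta_i=i\alpha_i$ and $S_i=i\beta_i/2$ for $i\ge1$. Equations (3) and $DS=-2\eta S$ give $\eta_1=2$, $S_1=-4$ and, for $i\ge2$,
$$i\eta_i=-\sum_{0<j<i}\eta_j\eta_{i-j}-4M_{i-2},\qquad iS_i=-2\eta_i-2\sum_{0<j<i}\eta_jS_{i-j}.\tag5$$
Together with $DM=(2S-2-4\eta)M$ and $M_0=\varepsilon$, these yield the table below. The intermediate values are $M_1=-16\varepsilon$, $M_2=142\varepsilon+6\varepsilon^2$ and $M_3=-\frac{24944}{27}\varepsilon-144\varepsilon^2$.

The last two columns use $\varepsilon\equiv37\pmod{128}$. They give the exact power of 2 and the odd part modulo 8.

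| $i$ | $\alpha_i$ | $\beta_i$ | type of $\alpha_i$ | type of $\beta_i$ |
|---|---|---|---|---|
| 1 | $2$ | $-8$ | $2\cdot1$ | $2^3\cdot7$ |
| 2 | $-1-\varepsilon$ | $10+2\varepsilon$ | $2\cdot5$ | $2^2\cdot5$ |
| 3 | $\frac89+8\varepsilon$ | $-\frac{368}{27}-16\varepsilon$ | $2^4\cdot7$ | $2^5\cdot3$ |
| 4 | $-\frac{11}{12}-42\varepsilon-\frac74\varepsilon^2$ | $\frac{677}{36}+84\varepsilon+\frac{11}4\varepsilon^2$ | $2^2\cdot7$ | $2^3\cdot1$ |
| 5 | $\frac{76}{75}+\frac{4832}{27}\varepsilon+28\varepsilon^2$ | $-\frac{29252}{1125}-\frac{9664}{27}\varepsilon-44\varepsilon^2$ | $2^6\cdot1$ | $2^7\cdot7$ |

For integers $d$ and $N$, define $e_i$ and $\gamma_k=\gamma_k(N)$ by
$$e_i=d\alpha_i+N\beta_i,\qquad\sum_{k\ge0}\gamma_kx^k=\exp\sum_{i\ge1}e_ix^i.$$
Thus $\gamma_k$ is the sum of $\prod_i e_i^{r_i}/r_i!$ over the partitions of $k$, where $r_i$ is the multiplicity of the part $i$. We use the following rule.

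> **Cost rule.** In the valuation of a partition's term, the first occurrence of a part $i$ contributes at least $\nu(e_i)$, and each further occurrence at least $\nu(e_i)-1$.

With $y=d-2N$ and $z=d-4N$, the table gives $\gamma_1=2z$ and
$$\begin{aligned}\gamma_2&=(3-\varepsilon)y+2z(z-2),\\ \gamma_3&=2(3-\varepsilon)y(z-4)+\tfrac43z(z-2)(z-4)+\tfrac{128}{27}(4y-z).\end{aligned}\tag6$$
Note that $\nu(3-\varepsilon)=1$.

**Lemma 6.** *Let $d=4u$ with $u$ odd, possibly negative, and let $N\equiv1\pmod4$. Then $\nu(\gamma_4)\ge5$ and $\nu(\gamma_5)\ge9$. If $u\equiv3\pmod4$, then $\nu(\gamma_5)\ge10$.*

*Proof.* We have $e_1=16q$ with $q=(u-N)/2$. Modulo 8,
$$\frac{e_2}4\equiv2u+5N,\quad \frac{e_3}{32}\equiv6u+3N,\quad \frac{e_4}8\equiv6u+N,\quad \frac{e_5}{128}\equiv2u+7N.$$
In particular $e_2e_3/128\equiv7\pmod8$. Put $K=6u+N+1$, a multiple of 4. Then
$$\gamma_4\equiv e_4+e_2^2/2\equiv8K\pmod{64},$$
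$$\gamma_5\equiv e_5+e_2e_3+e_1(e_4+e_2^2/2)\equiv128(q-1)K\pmod{2^{10}}.$$
Finally, $q$ is odd when $u\equiv3\pmod4$. ∎

**Lemma 7.** *Put $(t_1,\dots,t_5)=(1,1,4,2,6)$ and $t_8=3$. Put $t_i=5$ for all other even $i\ge6$, and $t_i=8$ for odd $i\ge7$. Then $\nu(\alpha_i)\ge t_i$ and $\nu(\beta_i)\ge t_i+1$. Moreover,*
$$49\alpha_7+24\alpha_6\equiv49\beta_7+24\beta_6\equiv0\pmod{2^{10}}.\tag7$$

*Proof.* The table covers $i\le5$. Even $i\ge8$ follow from (4), using $\beta_{10}=S_{10}/5$.

For $i=1,\dots,5$, the valuations of $\eta_i$ are $1,2,4,4,6$, and those of $S_i$ are $2,2,4,4,6$. Also $M_i=\varepsilon\gamma_i$ at $(d,N)=(-4,1)$. So Lemma 6 gives $\nu(M_4)\ge5$ and $\nu(M_5)\ge10$. Now (5) gives $\nu(\eta_6),\nu(S_6)\ge6$, which settles $i=6$. Thus $\nu(\eta_i),\nu(S_i)\ge6$ for all even $i\ge6$.

For odd $i\ge7$, we prove $\nu(\eta_i),\nu(S_i)\ge8$ by induction. At $(d,N)=(-4,1)$, the $e_j$ with $j<i$ have valuation at least 2. This improves to 4 for odd $j$, and to 7 for odd $j\ge5$. The cost rule gives $\nu(M_{i-2})\ge6$. Every product in the sums in (5) has valuation at least 7, and the terms of the first sum occur in equal pairs. This completes the induction.

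At $i=7$, (5) reads
$$49\alpha_7+24\alpha_6=-2\eta_2\eta_5-2\eta_3\eta_4-4M_5,$$
$$49\beta_7+24\beta_6=-4\eta_7-4\sum_{j=2}^6\eta_jS_{7-j}.$$
The terms $2\eta_2\eta_5$ and $2\eta_3\eta_4$ both have valuation exactly 9. All other terms on the right have valuation at least 10. This proves (7). ∎

From here through Section 5, fix $d$ with $v=\nu(d)\ge2$. For $N\ge0$, put $\mu=\min(v,\nu(2N))$. Then $\nu(e_i)\ge\mu+t_i$. In particular, $\nu(\gamma_k)\ge2$ for all $k\ge1$.

**Lemma 8.** *The following are lower bounds for $\nu(\gamma_k(N))$.*

| $k$ | 3 | 4 | 5 | 6 | even $\ge8$ | 9 | other odd $\ge7$ |
|---|---|---|---|---|---|---|---|
| $N$ even | $\mu+4$ | $\mu+2$ | $\mu+5$ | $\mu+5$ | $\mu+3$ | $\mu+6$ | $\mu+8$ |
| $N$ odd, $v=2$ | 5 | 3 | 7 | 3 | 3 | 8 | 8 |
| $N$ odd, $v\ge3$ | 5 | 3 | 6 | 3 | 3 | 7 | 7 |

*Proof.* Apply the cost rule. For even $N$ we have $\mu\ge2$. It suffices to treat $\mu=2$, since raising $\mu$ by one raises every total cost by at least one. The parts $1,\dots,8$ then cost $3,3,6,4,8,7,10,5$. Larger even parts cost 7, and larger odd parts cost 10. The entries with $k\le6$ or $k$ even follow by inspection.

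Let $k\ge7$ be odd. A partition containing an odd part greater than 1, or at least three 1s, costs at least 10. Any other partition consists of one 1 and even parts with sum at least 6. These even parts cost at least 7, unless they are the single part 8.

For odd $N$, the parts $2,\dots,8$ cost $2,5,3,7,6,9,4$. Larger even parts cost 6, and larger odd parts cost 9. Since $e_1=2(d-4N)$, the part 1 costs 4 if $v=2$, and 3 otherwise. The entries with $k\le5$ or $k$ even again follow by inspection. For odd $k\ge7$, a partition with an odd part greater than 1 costs at least 8. Any other partition contains a 1 and further parts costing at least 4. ∎

## 4. The recurrence modulo 2

Put
$$\lambda(m)=\min\{\nu(d-4m),v+2\},\qquad L(n)=\sum_b\big(2+\lambda(m_b)\big).$$
Call $2+\lambda(m_b)$ the *weight* of the digit at $b$. Clearly $L(2N)=L(N)$, and
$$\min(v,\nu(4m))\le\lambda(m)\le\min(v,\nu(4m))+2,\tag8$$
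with equality on the left unless $\nu(4m)=v$.

Let $\tau(m)$ be the indicator of $\nu(d-4m)\le v+2$, and $\sigma(m)$ the indicator of $\nu(d-4m)\ge v+2$.

If $\nu(4m)\ne v$, then $\nu(d-20m)=\nu(d-4m)\le v$. If $\nu(4m)=v$, then $d-20m$ and $d-4m$ differ by a number of valuation $v+2$. So replacing $4m$ by $20m$ does not change $\lambda(m)$, and
$$\tau(m)+\sigma(m)\text{ is odd}\iff\nu(d-20m)\le v+2.\tag9$$

Define
$$\chi_n=2^{-L(n)}\,4^nP_n(d)/n!^2,\qquad \chi_0=1.$$
Since $\nu(n!)=n-s(n)$ and $\nu\binom{2n}n=s(n)$, the valuation $\nu(\chi_n)$ is the left side of (1) minus the right side. Raising (2) to the power $d$ gives
$$\chi_n=\sum_{2N+k=n}\varepsilon^N\,\Gamma_k(N)\,\chi_N,\tag{10}$$
where
$$\Gamma_k(N)=2^{-E}\gamma_k(N),\qquad E=L(2N+k)-L(2N)-k.$$

**Proposition 9.** *Every $\Gamma_k(N)$ lies in $\mathbb Z_2$. Modulo 2,*
$$\Gamma_0(N)\equiv1,\qquad\Gamma_1(N)\equiv\tau(N),\qquad\Gamma_2(2m)\equiv\sigma(m),$$
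$$\Gamma_3(2m)\equiv\sigma(m)\big(\tau(2m+1)+\sigma(2m+1)\big),$$
*and all other $\Gamma_k(N)$ vanish.*

*Proof.* **The listed terms.** The case $k=0$ is trivial. For $k=1$, we have $E=1+\lambda(N)$ and $\gamma_1=2(d-4N)$, as required.

Let $N=2m$ in (6). Then $y=d-4m$, $z=d-8m$, $z-4=d-4(2m+1)$ and $\nu(z-2)=1$. If $\nu(4m)=v$, then $\nu(z)=v$. Otherwise $\nu(z)\ge\lambda(m)$ and $\sigma(m)=0$. In both cases,
$$4z/2^{\lambda(m)}\equiv\sigma(m)\pmod2.$$
This settles $k=2$, where $E=\lambda(m)$.

For $k=3$, we have $E=\lambda(m)+\lambda(2m+1)+1$. Also $\lambda(2m+1)\le4$, with equality exactly when $\sigma(2m+1)=1$. After division by $2^E$, the three terms of $\gamma_3$ in (6) are therefore congruent to
$$0,\qquad\sigma(m)\tau(2m+1),\qquad\sigma(m)\sigma(2m+1).$$

**The other terms.** We must show that $\nu(\gamma_k(N))>E$ when $k\ge4$, and when $k\in\{2,3\}$ with $N$ odd. Let $j$ be the highest binary position where $2N$ and $2N+k$ differ. Write
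$$2N=2^{j+1}m+a,\qquad2N+k=2^{j+1}m+2^j+c,\qquad0\le a,c<2^j.$$
Here $a$ is even and $k=2^j-a+c$.

Call the distance from a 1 to the next 1 above it its *gap*. By (8), a digit with gap $g$ has weight at most $g+5$, and at most $g+3$ unless $g=v-1$. So, if $c>0$, the digits of $2N+k$ below $j$ have total weight at most
$$5s(c)+j-\nu(c).\tag{11}$$
We may subtract 2 from (11) for each of these digits whose gap is not $v-1$.

**Case I: $a=0$.** Here $N$ is even, so $k\ge4$. By (8), the digit at $j$ has weight at most $\mu+4$, and at most $\mu+2$ unless $\nu(4m)=v$. Hence
$$E\le\mu+Z(k),\qquad Z(k)=5s(k)-1+j-\nu(k)-k.$$
For $k=4,\dots,15$, the values of $Z(k)$ are
$$0,\ 6,\ 4,\ 9,\ -4,\ 3,\ 1,\ 6,\ -2,\ 4,\ 2,\ 7.$$
For $k\ge16$, put $s=s(k)$. Then $k\ge2^j+2^{s-1}-1$, so
$$Z(k)\le(5s-2^{s-1})+(j-2^j)\le12-12=0.$$
Lemma 8 now settles everything except $k=5$ and $k=7$. In both cases $N=4m$.

*Let $k=5$.* We have $E\le\mu+4$, which suffices, unless $v=3$ and $\nu(N)=3$. In that case $E\le9$, and $e_1,\dots,e_5$ have valuations exactly $4,4,7,5,9$. The terms $e_5$ and $e_1e_4$ of $\gamma_5$ have valuation 9, and all others have larger valuation. So $\nu(\gamma_5)\ge10$.

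*Let $k=7$.* If $v\ge3$, the two gaps of size 1 give $E\le\mu+5$, which suffices. Otherwise $d=4u$ with $u$ odd, and
$$E=\lambda(m)+\lambda(2m+1)+\lambda(4m+3)-1\le11.$$
If $u\equiv1\pmod4$, then $\lambda(r)=4$ only for $r\equiv1\pmod4$. At most one of the three arguments has this property, so $E\le9$, and Lemma 8 suffices.

If $u\equiv3\pmod4$, then $e_1,\dots,e_5$ have valuations exactly $3,3,6,4,8$. Also $\nu(y)=2$ and $z\equiv12\pmod{16}$, so (6) gives $\nu(\gamma_3)=7$. By the cost rule,
$$\gamma_7\equiv(e_7+e_1e_6)+e_2e_5+e_4\gamma_3+\tfrac12e_2^2e_3+\tfrac16e_1e_2^3\pmod{2^{12}}.$$
Each of the last four terms has valuation exactly 11, so their sum is divisible by $2^{12}$. Since $4\mid d$ and $4\mid N$, (7) gives
$$49(e_7+e_1e_6)\equiv(49e_1-24)e_6\pmod{2^{12}}.$$
The right side vanishes, because $e_1\equiv24\pmod{32}$ and $\nu(e_6)\ge7$. Thus $\nu(\gamma_7)\ge12>E$.

**Case II: $a>0$.** Here $j\ge2$. By (8), the highest 1 of $a$ has weight at least $2+\min(v,\nu(4m))\ge\lambda(m)$ in $2N$. Every other 1 of $a$ has weight at least 4. Therefore
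$$L(2^{j+1}m+2^j)-L(2N)\le6-4s(a).$$
If $c=0$, then $E\le2-k\le0$, and we are done. Otherwise (11) gives $E\le X+Y$, where
$$X=6-4s(a)+j-(2^j-a),\qquad Y=5s(c)-\nu(c)-c.$$

For $c=1,\dots,7$, the values of $Y$ are $4,2,7,-1,5,3,8$. For $c\ge8$, the inequality $c\ge7+2^{s(c)-1}$ gives $Y\le5$. For even $c$, the inequality $c\ge2^{s(c)+1}-2$ gives $Y\le3$. When $v\ge3$, the saving from gaps of size 1 at $c=3,7$ gives $E\le X+5$ for every $c$.

We have $X=2$ at $(j,a)=(2,2)$ and $X=1$ at $(3,4)$. At $(3,2)$ and $(3,6)$, we have $X=-1$. For $j\ge4$, put $i=j-s(a)$. Then $2^j-a\ge2^i$, so
$$X\le6-3j+4i-2^i\le10-3j\le-2.$$
Note that $k\equiv c\pmod2$ and $k\ge c+2$. There are three subcases.

*(i) $X\le-1$.* Lemma 8 suffices, by the following bounds.

- For even $k$, $E\le2$.
- For $k=3$, $E\le3$.
- For odd $k\ge5$ and $v\ge3$, $E\le4$.
- For $v=2$, $E\le6$ at $k=5$, and $E\le7$ at odd $k\ge7$.

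*(ii) $(j,a)=(3,4)$.* Here $N$ is even. For $k=5,\dots,11$, the upper bounds for $E$ are $5,3,8,0,6,4,9$. The lower bounds from Lemma 8 are $7,7,10,5,8,5,10$.

*(iii) $(j,a)=(2,2)$.* Here $N=4m+1$ and $k\in\{3,4,5\}$.

- Let $k=3$. If $v\ne3$, then $E\le4$, and Lemma 8 suffices. If $v=3$, then $E\le6$ and $16\mid z-4$, so (6) gives $\nu(\gamma_3)\ge7$.
- Let $k=4$. If $v\ge3$, then $E\le2$, and Lemma 8 suffices. If $v=2$, then $E\le4$, and Lemma 6 suffices.
- Let $k=5$. If $v\ge3$, then $E\le5$, and Lemma 8 suffices. If $d=4u$ with $u$ odd, then $E\le9$. When $u\equiv1\pmod4$, this improves to $E\le8$, because $\lambda(4m+3)=3$. Lemma 6 suffices in both cases. ∎

## 5. Proof of Theorem 1

By (10), Proposition 9 and induction, every $\chi_n$ lies in $\mathbb Z_2$. This proves (1). Equality holds exactly when $\chi_n$ is odd.

We now work in $\mathbb F_2$, where (10) becomes
$$\chi_{4m}=\chi_{2m},\qquad\chi_{4m+1}=\tau(2m)\chi_{2m},\qquad\chi_{4m+2}=\chi_{2m+1}+\sigma(m)\chi_{2m},$$
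$$\chi_{4m+3}=\tau(2m+1)\chi_{4m+2}+\sigma(m)\sigma(2m+1)\chi_{2m}.$$
The product $\sigma(m)\sigma(2m+1)$ equals 1 exactly when $d\equiv12\pmod{16}$ and $m\equiv3\pmod4$.

Put $\xi(r)=\chi_{2r}$. Put $\pi(r)=\xi((r-1)/2)$ if $d\equiv12\pmod{16}$ and $r\equiv7\pmod8$, and $\pi(r)=0$ otherwise. Then $\xi(0)=1$ and
$$\begin{aligned}\xi(2r)&=\xi(r),\\ \xi(2r+1)&=(\tau(r)+\sigma(r))\xi(r)+\pi(r),\\ \chi_{2r+1}&=\tau(r)\xi(r)+\pi(r).\end{aligned}\tag{12}$$

If $d\not\equiv12\pmod{16}$, then $\pi=0$. So $\chi_n$ is a product over the 1s of $n$, with factor $\tau(m_0)$ at $b=0$ and factor $\tau(m_b)+\sigma(m_b)$ at $b\ge1$. Part (a) follows from (9).

Now let $d\equiv12+16\delta\pmod{32}$ with $\delta\in\{0,1\}$. To read one run of 1s, start from an even $r_0$ and put $r_{c+1}=2r_c+1$. Then $r_1\equiv1\pmod4$, $r_2\equiv3\pmod8$, and $r_c\equiv7\pmod8$ for $c\ge3$. Hence
$$(\tau(r_c),\sigma(r_c))=\begin{cases}(1,0)&c=0,1,\\(\delta,1)&c=2,\\(1+\delta,1)&c\ge3.\end{cases}$$
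By (12), $\xi(r_c)=F_c\,\xi(r_0)$ and $\chi_{r_c}=F'_c\,\xi(r_0)$ for $c\ge1$, where
$$F_1=F_2=1,\qquad F_3=1+\delta,\qquad F_{c+1}=\delta F_c+F_{c-1}\quad(c\ge3),$$
$$F'_1=F'_2=1,\qquad F'_c=F_c+F_{c-1}\quad(c\ge3).$$
Thus $\chi_n$ is a product over the maximal runs of 1s. A run of length $c$ contributes $F_c$ if it is followed by a 0, and $F'_c$ if it is trailing.

If $\delta=0$, then every $F_c$ equals 1, and $F'_c=0$ exactly for $c\ge3$. This is (b).

If $\delta=1$, then $F_c=0$ exactly when $3\mid c$, and $F'_c=0$ exactly for $c=5,8,11,\dots$. This is (c). ∎

## 6. Proof of Theorem 3

Up to normalisation, the $\kappa(n)$ are the integers studied by Carlitz [2]. We derive what we need from the two classical recurrences for them. Put $T=D\log f$. The identities $Df=Tf$ and $DT+T^2=x$ give
$$\sum_{k=1}^n\binom nk\binom{n-1}{k-1}\kappa(k)=1,$$
$$n^2\kappa(n)=-\sum_{0<k<n}\binom nk^2k\kappa(k)\,(n-k)\kappa(n-k)\qquad(n\ge2).\tag{13}$$
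The first shows that $\kappa(n)\in\mathbb Z$. With Lucas's theorem and induction, it also gives $\kappa(pn)\equiv\kappa(n)\pmod p$.

**Step 1: the logarithm.** Let $\ell(n)=\lfloor\log_pn\rfloor$ and $y(n)=n\kappa(n)/p^{\ell(n)}$. We claim that $y(n)$ is $p$-integral and
$$y(n)\equiv n_r\kappa(n_r)\prod_{i<r}P_{n_i}(-2)\pmod p.\tag{14}$$
The case $r=1$ follows from $\kappa(pn)\equiv\kappa(n)$. Let $r\ge2$, put $b=b_1$, and induct on $n$.

Equation (13) expresses $y(n)$ as a combination of the products $y(k)y(n-k)$. Suppose $k\le n-k$, and put $c=\nu_p\binom nk$. The coefficient of $y(k)y(n-k)$ has valuation
$$2c+(\ell(k)-b)+(\ell(n-k)-\ell(n)).$$
We have $\ell(k)\ge\nu_p(k)\ge b-c$ and $\ell(n-k)\ge\ell(n)-1$.

If $c\ge1$, the valuation is therefore nonnegative. It could be zero only if $k<p^b$ and $n-k<p^{\ell(n)}$. This is impossible, since $n\ge p^{\ell(n)}+p^b$.

If $c=0$, the addition has no carries, and the valuation is $\ell(k)-b\ge0$. It is zero exactly for $k=ip^b$ with $1\le i\le n_1$.

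So $y(n)$ is $p$-integral. Writing $n=m+jp^b$ with $j=n_1$, we get
$$j\,y(m+jp^b)\equiv-2\sum_{i=1}^j\binom ji^2i\kappa(i)\,y\big(m+(j-i)p^b\big)\pmod p.$$
The numbers $P_j(-2)$ satisfy the same recurrence, because $D(f^{-2})=-2Tf^{-2}$. Hence $y(n)\equiv P_j(-2)y(m)$, which proves (14). Equivalently,
$$\frac{\kappa(n)}{p^{b_r-b_1}}\equiv\kappa(n_r)\prod_{i<r}\frac{n_{i+1}}{n_i}P_{n_i}(-2)\pmod p.\tag{15}$$

**Step 2: exponentiation.** Expanding $\exp(d\log f)$ writes $P_n(d)$ as a sum over partitions $n=k_1+\dots+k_q$ of the terms
$$\frac{Q^2}{A}\prod_{j=1}^q d\,\kappa(k_j).$$
Here $Q=\binom n{k_1,\dots,k_q}$, and $A$ is the product of the factorials of the multiplicities. The quotient $Q/A$ is an integer, since it counts set partitions.

Let $c=\nu_p(Q)$, which by Kummer's theorem is the total number of carries in adding the $k_j$. Let $I_j$ be the integer interval $[\nu_p(k_j),\ell(k_j)+v)$. By (15), the term has valuation at least $c+\sum_j|I_j|$.

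Call a position *active* if some $k_j$ has a nonzero digit there, or if it receives a carry. Every $b_i$ is active. If $k_j$ has a nonzero digit at $b$, then $[b,b+v)\subseteq I_j$. If $b$ receives a carry, then $b-1$ is active, and $[b,b+v)$ has just one point outside $[b-1,b-1+v)$. At most $c$ positions receive carries. Therefore
$$\Lambda=\Big|\bigcup_i[b_i,b_i+v)\Big|\le c+\Big|\bigcup_jI_j\Big|.$$

So every term is divisible by $p^\Lambda$, and it vanishes modulo $p^{\Lambda+1}$ unless the $I_j$ are pairwise disjoint. If they are disjoint, the parts $k_j$ arise by cutting the list of nonzero digits of $n$ into consecutive segments.

We may thus sum over all such cuttings. For each of them, $A=1$, and $Q\equiv1\pmod p$ by Lucas's theorem. By (15), the top digit contributes the factor $d\kappa(n_r)$. The $i$-th gap contributes $d\kappa(n_i)$ if it is cut, and $p^{g_i}(n_{i+1}/n_i)P_{n_i}(-2)$ if it is not. Summing over these independent choices gives the stated product. ∎
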